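\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Survival of the O'KKLT Vacuum\\[2mm] Above the Critical Temperature}
\vskip 8mm
{\bf Abstract}
\end{center}

\begin{quotation}\noindent
We show that the dS vacuum of the O'KKLT model survives reheating far above the
temperature at which the one-loop effective potential loses its minimum. For any
number of scalars in an expanding universe, the vacuum is retained up to a
temperature exponentially large in the ratio of the barrier height to the fourth
power of the masses. This removes the ceilings found earlier, about $0.1\,M_P$ for
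two exponents in the superpotential and about $\Lambda$ for one. We then restore the
heavy O'Raifeartaigh fields, with no high temperature expansion, and obtain a
necessary and sufficient condition for survival at all reheating temperatures and
mass scales. It is controlled by the number of light species. For typical
one-exponent vacua the Standard Model has enough of them, whereas the O'KKLT fields
alone do not.
\end{quotation}

\section{Introduction}

A string compactification can describe our world only if its moduli are fixed and
stay fixed throughout the history of the Universe. In type IIB, fluxes \cite{GKP}
and non-perturbative effects \cite{KKLT} provide the necessary potential, and an
O'Raifeartaigh sector can lift its minimum to dS. This is the O'KKLT model
\cite{KL}. Only a low barrier separates its vacuum from decompactification, so one
has to ask whether the volume modulus stays put when the Universe reheats.

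Anguelova and Cal\`o \cite{AC1,AC2} addressed this question with the one-loop thermal
potential. For two exponents in the superpotential they found numerically, for seven
sets of parameters, that the minimum persists up to $T_c\sim0.1\,M_P$. For one
exponent, and the preferred values of the parameters, it persists up to the scale
$\Lambda$ of the O'Raifeartaigh sector. They concluded that the internal space
decompactifies at higher temperature if $\Lambda\lesssim10^{-3}M_P$. The same static
criterion, the loss of the minimum, sets the maximal temperatures of
\cite{BHLR,ACC}; see also \cite{Pap,Gal}.

It is known that this criterion can be too strict, since Hubble friction may hold
the modulus until the minimum reappears. This was demonstrated numerically, for a
gauge plasma, in \cite{BCCN,AD} and recently on the lattice in \cite{MBKZ}. The
displacement of a scalar by a bath has also been estimated in the contexts of
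thermal misalignment \cite{NT,BGh} and of the ``kicks'' due to mass thresholds
\cite{DN,Brax,EBBH}. As far as we know, none of these works gives a nonlinear
guarantee of survival, or a survival criterion uniform in the reheating temperature.

Here we prove both for the one-loop free energy, including the backreaction on the
expansion. In Section~\ref{Evol} we bound the energy that the bath can give to the
scalars and apply the bound to a continuous family containing all seven examples of
\cite{AC1}. In Section~\ref{OneExp} we show that one-exponent vacua survive as well,
including those that were expected to decompactify. In Section~\ref{Heavy} we treat
the heavy fields that the effective model omits, and find exactly when they can
destabilize the vacuum.

\section{O'KKLT model}

In units $M_P=1$ the model is \cite{KL}
\be
K=-3\ln(\rho+\bar\rho)+S\bar S-\frac{(S\bar S)^2}{\Lambda^2}\,,\qquad
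W=W_0+f(\rho)-\mu^2S\,,
\ee
with $f=e^{-a\rho}$ or $f=e^{-a\rho}+Be^{-b\rho}$. The scale $\Lambda\ll1$ arises from
integrating out two chiral fields with superpotential
$m\phi_1\phi_2+\lambda S\phi_1^2$, where $2\lambda\mu^2<m^2$.

Our first result holds for any number of fields. For explicit numbers we will use,
as in \cite{AC2}, the background $\rho=\bar\rho=\sigma$ at zeroth order in $S$, whose vev
is ${\cal O}(\Lambda^2)$. The canonical field is then $\varphi=\sqrt{3/2}\,\ln\sigma$.
With $x=a\sigma$, the zero temperature potential is
\be\label{V}
V=\frac{a^3}{2x^3}\,h(x)\,,\qquad
h=\frac{\mu^4}{4}+xf_x\Big(\frac{xf_x}{3}-W_0-f\Big)\,.
\ee

\section{Effective potential at finite temperature}

The effective potential is $V+F$, where $F(T,\chi)$ is the free energy density of the
bath in the background of the real scalars $\chi$. At one loop and high temperature,
\be\label{F}
F=-\frac{\pi^2}{90}\,gT^4+\frac{T^2}{24}\,U(\chi)\,,\qquad
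U={\rm Tr}M_s^2+{\rm Tr}M_f^2\,,
\ee
with $g=g_B+\frac78g_F$. The four real scalars alone give $g\ge4$. In our background,
setting $\omega_k=\sigma^k\partial_\sigma^k(W_0+f)$,
\be\label{U}
\sigma^3U=\Big(\frac1{\Lambda^2}+\frac52\Big)\mu^4+\frac{\omega_0^2}{2}
-\frac{13}{3}\omega_0\omega_1+2\omega_0\omega_2+\frac{25}{9}\omega_1^2
-\frac83\omega_1\omega_2+\frac23\omega_2^2\,.
\ee
This is eq.~(4.7) of \cite{AC2}, with the small term $\frac52\mu^4$ restored.

We will need only a simple estimate of (\ref{U}). For an interval $D$, define
\be\label{cU}
\cU=\max_D\ \sigma^{-3}\Big[\Big(\frac1{\Lambda^2}+\frac52\Big)\mu^4+14\,\omega^2\Big]\,,
\qquad \omega=\max_{0\le k\le3}|\omega_k|\,.
\ee
The absolute values of the six coefficients of $\omega_j\omega_k$ in (\ref{U}) add up to
less than $13$. Since $\sigma\partial_\sigma\omega_k=k\omega_k+\omega_{k+1}$, in
$\sigma\partial_\sigma U$ they acquire weights $|j+k-3|+2$, and then add up to $41.5$.
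Hence $|\sigma\partial_\sigma U|\le3\,\cU$, and so on $D$
\be\label{Ubound}
|U|\le\cU\,,\qquad|\nabla U|\le\sqrt6\;\cU\,.
\ee
Gradients and norms always refer to the metric in which the kinetic energy is
$\frac12|\dot\chi|^2$.

Let us now include the expansion. The bath has pressure $P=-F$, entropy density
$s=-\partial_TF$ and energy density $\eps=F+Ts$, and $\nabla F|_T=\nabla\eps|_s$. We
assume the usual thermodynamic properties: $s$ and $\eps$ are positive and increase
with $T$, and $\eps,\nabla\eps\to0$ as $s\to0$. In a flat FRW universe with
$\dot N=H$, homogeneous fields obey \cite{BCCN}
\be\label{eom}
D_t\dot\chi+3H\dot\chi+\nabla V+\nabla F=0\,,\qquad
3H^2=E+\eps\,,\qquad s=s_R\,e^{-3N}\,,
\ee
where $E=\frac12|\dot\chi|^2+V$. Following the scenario of \cite{AC1}, we start at
$N=0$ with the fields at rest in the dS vacuum $\chi_0$ and the bath at the reheating
temperature $T_R$. From (\ref{eom}),
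\be\label{total}
\frac{d}{dN}(E+\eps)=-3\big(|\dot\chi|^2+Ts\big)\le0\,.
\ee

It follows that a trajectory confined to a compact region with $V>0$ approaches the
critical points of $V$. Indeed, $H$ is then bounded above and away from zero, so
$s\to0$ and $\int|\dot\chi|^2dt<\infty$. The acceleration is bounded, so
$\dot\chi\to0$. Every limit point is therefore a constant solution of (\ref{eom}) with
$s=0$. Thus it is enough to prove that the fields never leave the well.

\section{Evolution at finite $T$}\label{Evol}

Let $D$ be a compact region of field space with $\chi_0$ in its interior. Suppose that
$V\ge V(\chi_0)>0$ in $D$ and $V\ge V(\chi_0)+\Delta$ on its boundary, with $\Delta>0$.

\begin{result}\label{R1}
Let $g_0,g_1,\Gamma$ be positive constants such that, for $\chi\in D$ and
$T\ge T_1\equiv(15\Delta/\pi^2g_1)^{1/4}$,
\be\label{hyp}
g_0\le\frac{30\,\eps}{\pi^2T^4}\le g_1\,,\qquad
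g_0\le\frac{45\,s}{2\pi^2T^3}\le g_1\,,\qquad
|\nabla F|\le\frac{\Gamma T^2}{24}\,.
\ee
Then the fields never leave $D$, provided that
\be\label{TR}
T_R<\Big(\frac{g_0}{g_1}\Big)^{1/3}\,T_1\,
\exp\Big(\frac{192\pi^2}{5}\,\frac{g_0\Delta}{\Gamma^2}\Big)\,.
\ee
\end{result}

To prove this, we follow the trajectory for as long as it lies in $D$. The field
equation gives
\be
\dot E=-3H|\dot\chi|^2-\dot\chi\cdot\nabla F\le\frac{|\nabla F|^2}{12H}\,.
\ee
Since $3H^2\ge\eps$, for $T\ge T_1$ we obtain
\be\label{rate}
\frac{dE}{dN}\le\frac{|\nabla F|^2}{4\eps}\le\frac{5\,\Gamma^2}{384\pi^2g_0}\,.
\ee
The temperature has cancelled: a hotter bath pushes harder, but it also produces more
friction. While $T\ge T_1$, entropy conservation implies
$g_0T_1^3\le g_1T_R^3e^{-3N}$. By (\ref{TR}) this stage lasts fewer than
$192\pi^2g_0\Delta/5\Gamma^2$ e-folds, so (\ref{rate}) keeps $E-V(\chi_0)$ below
$\Delta/2$ throughout it. At the first moment with $T\le T_1$ we have
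$\eps\le\pi^2g_1T_1^4/30=\Delta/2$. From then on (\ref{total}) keeps $E+\eps$ below
$V(\chi_0)+\Delta$. So the boundary of $D$ is never reached, which completes the proof.

Note that no expression for $F$ was needed below $T_1$. Nor is the high temperature
expansion essential above it. In an ideal gas, a state with $m_i^2\ge0$ contributes
\be
0\le\frac{\partial F}{\partial m_i^2}=\frac1{4\pi^2}\int_0^\infty
\frac{k^2dk}{E_k\,(e^{E_k/T}\mp1)}\le\frac{T^2}{24}\,,\qquad E_k^2=k^2+m_i^2\,,
\ee
so the last condition in (\ref{hyp}) holds at all $T$ with
$\Gamma=\max_D\sum_i|\nabla m_i^2|$.

Let us specialize to the free energy (\ref{F}) for $T\ge T_1$. The two ratios in
(\ref{hyp}) are then $g-5U/4\pi^2T^2$ and $g-15U/8\pi^2T^2$. Assume (\ref{Ubound}) and
$\cU^2\le g\Delta$, and take $g_0=0.8g$, $g_1=1.2g$, $\Gamma^2=6\,\cU^2$. Then
$T_1^4>\Delta/g$, so $|U|\le gT_1^2$ and (\ref{hyp}) holds. The right hand side of
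(\ref{TR}) exceeds $0.9\,(\Delta/g)^{1/4}\exp(50.5\,g\Delta/\cU^2)$. Therefore
\be\label{main}
\boxed{\ \mbox{if }\ \cU^2\le g\Delta\,,\ \mbox{ the vacuum survives for }\
T_R\le T_*\equiv\Big(\frac{\Delta}{g}\Big)^{1/4}e^{\,50\,g\Delta/\cU^2}\,.\ }
\ee
In particular, $T_*>1$ whenever $\cU^2\le g\Delta$ and $\Delta/g>10^{-86}$. This of course
means only that there is no restriction within the range of validity of supergravity.

The contrast with the static criterion is best seen by rescaling $W\to\eta W$ at fixed
$K$. Both $V$ and $U$ are multiplied by $\eta^2$, so the critical temperature of
$V+T^2U/24$ does not change. This explains why \cite{AC1} could find $T_c\sim0.1$ with a
barrier of order $10^{-15}$. On the other hand, $\Delta/\cU^2\propto\eta^{-2}$. Take $D$
to be a small ball in the full field space, including the axion and both components
of $S$, and let $\cU$ be the smallest constant satisfying (\ref{Ubound}). We conclude
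that {\it every nondegenerate dS minimum of an $N=1$ supergravity with free energy
(\ref{F}) survives all $T_R\le1$, once the overall scale of $W$ is small enough.}

We now check (\ref{main}) for two exponents. Consider the family
\be\label{family}
\begin{gathered}
a=\frac{\pi}{100}\,,\qquad\frac ba=\frac{100}{99}\,,\qquad-1.04\le B\le-1.016\,,\\
|W_0+f_*|\le0.02f_*\,,\qquad\mu\le2\times10^{-3}\,,\qquad\Lambda\ge10^{-3}\,.
\end{gathered}
\ee
Here $x_*=99\ln(-100B/99)\in[2.56,4.88]$ is the zero of $f_x$, and
$f_*=f(x_*)=e^{-x_*}/100$. All seven rows of Table~1 in \cite{AC1} belong to this
family. Let $D=[x_-,x_+]$ with $x_\pm=x_*\pm\frac12$. As in \cite{AC1}, we restrict to
parameters for which the minimum in $D$ is dS. With $\delta=x-x_*$,
\be\label{fk}
\partial_x^kf=(-1)^ke^{-x}\Big[1-\Big(\frac{100}{99}\Big)^{k-1}e^{-\delta/99}\Big]\,,
\qquad k\ge0\,.
\ee

First we bound the barrier. At $x_+\ge3.06$ we have $f_x<-0.3055f_*$ and
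$W_0+f>-0.111f_*$, so (\ref{V}) gives $h>0.0199\,x_+^2f_*^2$. At $x_-$ we have
$f_x>0.83f_*$ and $W_0+f<0$, so $h>0.22\,x_-^2f_*^2$. The minimum lies no higher than
$V(x_*)=a^3\mu^4/8x_*^3<2\times10^{-4}\,a^3f_*^2/x_+$. Hence we may take
\be
\Delta=0.009\,a^3f_*^2/x_+\,.
\ee
Next, (\ref{fk}) gives $\omega\le0.026\,x^3e^{-x}$ on $D$. The $\mu^4$ term in the bracket of
(\ref{cU}) is below $2\times10^{-5}$, while $x^6e^{-2x}>0.5$ on $D$. So
$\cU\le0.01\,a^3x_-^3e^{-2x_-}$. Using $x^7e^{-2x}<5.88$ and $x^6e^{-2x}<1.82$,
\be
\frac{\cU^2}{\Delta}\le\frac{e\,a^3}{0.009}\,x_-^6(x_-+1)\,e^{-2x_-}<0.08\,.
\ee
Thus $T_*>(\Delta/g)^{1/4}e^{600g}\gg1$. Throughout the family (\ref{family}), the modulus
remains in the dS well for every $T_R\le1$. This holds whether or not the thermal
part of the potential has a minimum.

\section{One exponential revisited}\label{OneExp}

Now let $f=e^{-x}$ and $W_0<0$. We place the vacuum at $x_0=a\sigma_0\ge10$ and compute in
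the limit of vanishing cosmological constant. All the final inequalities are strict,
so they persist when $\mu$ is raised slightly to make the vacuum dS. From (\ref{V}),
\be\label{hp}
h'=(x-1)f\Big(|W_0|-\frac{fR}{3}\Big)\,,\qquad R(x)=2x+6+\frac3{x-1}\,.
\ee
With $f_0=e^{-x_0}$, the conditions $h(x_0)=h'(x_0)=0$ give
\be\label{tune}
|W_0|=\frac{f_0R(x_0)}{3}\,,\qquad
\mu^4=\frac43\,x_0^2f_0^2\,\frac{x_0+2}{x_0-1}\,.
\ee
Since $-(fR)'\ge2(x+2)f$, integrating (\ref{hp}) yields, for $x\ge3$,
\be
h(x)\ge\tfrac13(y-1)(y+2)(f_0-f)^2\,,\qquad y=\min(x,x_0)\,.
\ee
In terms of the uplifting energy $V_u=\mu^4/(2\sigma_0)^3$, this implies
\be\label{walls}
V(x_0+1)>0.24\,V_u\,,\qquad V(x_0-\tfrac12)>0.3\,V_u\,,\qquad V(x_0-1)>1.9\,V_u\,.
\ee
Also, $h$ increases to $\mu^4/4$ for $x>x_0$, so that $0<V<V_u$ there.

Let us locate the barrier. The sign of $V'$ is that of $\psi=xh'-3h$, and
\be
\psi'=(x^2-2)\,f\Big[\frac{4x^3+8x^2-2x-6}{3(x^2-2)}\,e^{-x}-|W_0|\Big]\,.
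\ee
The bracket decreases for $x\ge3$, because the logarithmic derivative of the cubic is
at most $3/x$. Hence $V$ has at most two critical points there, the vacuum and the
barrier $x_b$. With $z=e^{x_0-x}$,
\be
\frac{3\psi}{f_0^2}=x(x+2)\,z\big[R(x_0)-(2x+3)z\big]-\frac{3x_0^2(x_0+2)}{x_0-1}\,.
\ee
At $z=3/(2x_0)$ we have $x_0+1<x<1.19\,x_0$. The first term then exceeds
$(x_0+1)(x_0+2)(3+2/x_0)$, so $\psi>0$. At $z=3/(4x_0)$ we have $x(x+2)<2x_0^2$. Together
with $R(x_0)<2x_0(x_0+2)/(x_0-1)$, this gives $\psi<0$. Therefore
\be\label{xb}
\ln\frac{2x_0}{3}<x_b-x_0<\ln\frac{4x_0}{3}\,.
\ee

We can now apply (\ref{main}) with $D=[x_0-\frac12,x_0+1]$ and $\Delta=0.24\,V_u$. On $D$ we
have $\omega\le e^{1/2}x_0^3f_0$ and $\sigma\ge0.95\,\sigma_0$, while (\ref{tune}) gives
$\frac43x_0^2f_0^2\le\mu^4\le\frac{16}9x_0^2f_0^2$. It follows that
$\cU\le9.34\,V_u(\Lambda^{-2}+29x_0^4)$ and $29x_0^4\mu^2<176$. Hence
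\be
\frac{\cU^2}{\Delta}<\frac{364}{(2\sigma_0)^3}\Big(\frac{\mu^2}{\Lambda^2}+176\Big)^2\,.
\ee
This is less than $3.5$, and so less than $g$, whenever $\sigma_0\ge100$ and
$\mu\le10\Lambda$. The only critical point in $D$ is the vacuum. So {\it for all such
parameters the modulus returns to the dS vacuum after reheating to any
$T_R\le5\times10^{21}(\Delta/g)^{1/4}$.}

For example, take $a=0.1$, $x_0=12$ and $\Lambda=10^{-3}$. Then
$W_0\approx-6.2\times10^{-5}$, $\mu\approx9.8\times10^{-3}$ and
$\Delta\approx1.6\times10^{-16}$. The effective potential loses its minimum at $T$ of order
$\Lambda$ \cite{AC1}. Nevertheless, the vacuum survives every $T_R\le1$.

\section{Heavy fields revisited}\label{Heavy}

So far we have treated the model with $S$ alone as a theory in its own right, as was
done in \cite{AC1}. In the underlying O'Raifeartaigh model, a hot enough bath also
contains $\phi_1$ and $\phi_2$. Their masses can be too large for Result~\ref{R1} to be
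useful. However, they all decrease with the volume in the same way, and this allows
an exact treatment.

Consider a canonical field $\varphi$ and an ideal gas with $g_0>0$ massless degrees of
freedom and $n$ massive states, of masses
\be
m_i=c_iM\,e^{-\beta(\varphi-\varphi_0)}\,,\qquad c_i>0\,,\quad\beta\ge1/\sqrt6\,.
\ee
We keep the $c_i$ fixed and let $M$ be arbitrary. Let $g_1$ be the value of
$g_B+\frac78g_F$ for all the states together. The potential is any smooth positive
well on $[\varphi_L,\varphi_b]$: we assume $V'<0$ on $[\varphi_L,\varphi_0)$, $V'>0$ on
$(\varphi_0,\varphi_b)$, and $V(\varphi_L)\ge V(\varphi_b)$.

By dimensional analysis $\eps=s^{4/3}e^{Z(\zeta)}$, where
$\zeta=\ln(Ms^{-1/3})-\beta(\varphi-\varphi_0)$. From $P=s\,\partial_s\eps-\eps$ we find
\be\label{theta}
\theta\equiv\frac{\eps-3P}{\eps}=\frac{dZ}{d\zeta}\,,\qquad
-\partial_\varphi\eps|_s=\beta\theta\eps\,,\qquad
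\int_{-\infty}^{\infty}\theta\,d\zeta=\frac13\ln\frac{g_1}{g_0}\,.
\ee
The last relation holds because $\eps\propto g^{-1/3}s^{4/3}$ for massless radiation.
Explicitly,
\be\label{trace}
\theta\eps=\sum_i\frac{m_i^2}{2\pi^2}\int_0^\infty\frac{k^2dk}{E_k\,(e^{E_k/T}\mp1)}\,.
\ee
So $0<\theta<1$, and the force $\beta\theta\eps$ increases strictly with $s$ at fixed
$\varphi$. Equivalently, $\partial_\varphi T|_s=\partial_s\partial_\varphi\eps<0$.

Each term in (\ref{trace}) is at most its bosonic value
$(T^4/2\pi^2)\sum_{l\ge1}l^{-4}u_l^3K_1(u_l)$, where $u_l=lm_i/T$. The inequality
$K_1^2\le K_{1/2}K_{3/2}$ gives $u^6K_1^2\le\frac\pi2(u^4+u^5)e^{-2u}<1.5$. Since
$\eps\ge\pi^2g_0T^4/30$, we obtain
\be\label{thetamax}
\bar\theta\equiv\max\theta\le0.21\,n/g_0\,.
\ee
We will assume that
\be
\kappa\equiv\big(3\beta^2-\tfrac12\big)\bar\theta<1\,.
\ee
This excludes the ``surfing'' solution of \cite{EBBH}, along which $m_i/T$ stays constant.

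Let $v=d\varphi/dN$, so that $d\zeta/dN=1-\beta v$. Eliminating $H$ from (\ref{eom}) gives
\be\label{veq}
\frac{dv/dN}{1-v^2/6}=3\beta\theta-\Big(1+\frac\theta2\Big)v
-\frac{V\,[3\beta\theta+(2-\theta/2)v]+3V'}{\eps+V}\,.
\ee
Without the potential this is the kick equation of \cite{DN,EBBH}, which we write as
\be\label{free}
\frac{dv}{d\zeta}=\Big(1-\frac{v^2}{6}\Big)\frac{3\beta\theta-(1+\theta/2)v}{1-\beta v}\,.
\ee
Let $v_R$ be its solution with $v_R(\zeta_R)=0$. For $\zeta>\zeta_R$ it satisfies
$0<v_R\le\bar v\equiv3\beta\bar\theta/(1+\bar\theta/2)$, and $\kappa<1$ means precisely that
$\beta\bar v<1$. The total displacement of this free field is
\be
L(\zeta_R)=\int_{\zeta_R}^\infty\frac{v_R\,d\zeta}{1-\beta v_R}\,.
\ee
Solutions of (\ref{free}) do not cross, so $L$ increases strictly as $\zeta_R$ decreases,
i.e.\ as $T_R/M$ grows. Its limit $L_*$ depends only on the particle content, on
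$\beta$ and on the $c_i$.

\begin{result}\label{R2}
The limiting displacement obeys
\be\label{Lbound}
\beta\ln\frac{g_1}{g_0}\le L_*\le\frac{\beta}{1-\kappa}\,\ln\frac{g_1}{g_0}\,.
\ee
If $L_*\le\varphi_b-\varphi_0$, then for every $T_R$ and every $M$ the field stays below
$\varphi_0+L_*$ and tends to $\varphi_0$. If $L_*>\varphi_b-\varphi_0$, then it crosses the barrier
for sufficiently large $T_R/M$ and, at that ratio, sufficiently large $M$. In the latter
case $\varphi\to\infty$, provided that $V>0$ and $V'<0$ beyond $\varphi_b$.
\end{result}

We start with (\ref{Lbound}). With $Y(v)=\sqrt6\,{\rm artanh}(v/\sqrt6)$, eq.~(\ref{free})
integrates to
\be
Y(v_R(\zeta))+\int_{\zeta_R}^{\zeta}\Big[1-\Big(3\beta^2-\frac12\Big)\theta\Big]
\frac{v_R\,d\zeta'}{1-\beta v_R}=3\beta\int_{\zeta_R}^{\zeta}\theta\,d\zeta'\,.
\ee
The square bracket lies between $1-\kappa$ and $1$. Hence $v_R$ is integrable and, having
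a bounded derivative, tends to zero. Sending $\zeta\to\infty$, then $\zeta_R\to-\infty$, and
using (\ref{theta}), we obtain (\ref{Lbound}).

Now suppose that $L_*\le\varphi_b-\varphi_0$. The field first moves to the right. As long as
$v\ge0$ and $\varphi\le\varphi_b$, the potential-dependent term in (\ref{veq}) only slows it down.
Thus $v\le\bar v$, the variable $\zeta$ increases with time, and comparison with (\ref{free})
gives $v\le v_R$ at equal $\zeta$. Consequently $\varphi-\varphi_0\le L(\zeta_R)<L_*$ during the
whole first swing.

It remains to show that later swings cannot go further. Suppose that the first one
ends at $\varphi_1$. There $\dot\varphi=0$ and $\ddot\varphi\le0$. If $\ddot\varphi=0$, the third
derivative is negative because the thermal force decreases with time. In either case
the field moves to $\varphi<\varphi_1$. Define
\be
G=\tfrac12\dot\varphi^2+V(\varphi)-V(\varphi_1)+\eps(s,\varphi)-\eps(s,\varphi_1)\,.
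\ee
This vanishes at the turning point, and for $\varphi<\varphi_1$
\be
\dot G=-3H\dot\varphi^2-3Hs\,\big[T(s,\varphi)-T(s,\varphi_1)\big]<0\,.
\ee
A return to $\varphi_1$ would require $G=\frac12\dot\varphi^2\ge0$, and so is impossible. Moreover,
$G<0$ and $\eps(s,\varphi)>\eps(s,\varphi_1)$ imply $V(\varphi)<V(\varphi_1)<V(\varphi_L)$. The field is
therefore confined to a compact interval whose only critical point is $\varphi_0$, and it
converges to that point.

Finally, let $L_*>\varphi_b-\varphi_0$. Choose $\zeta_R$ so that $L(\zeta_R)>\varphi_b-\varphi_0$, which
fixes $T_R/M$. The free solution then passes $\varphi_b$ at a finite $N$, with positive
velocity. At fixed $(N,\varphi)$ we have $\eps\propto M^4$, so the last term in (\ref{veq})
tends to zero uniformly on compact sets as $M$ grows (equivalently, as $V$ is scaled
down). By continuous dependence on parameters, the true solution also passes $\varphi_b$ with
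$v>0$. If $V'<0$ beyond $\varphi_b$, both forces point to the right and $e^{3N}\dot\varphi$ keeps
increasing. There is no critical point for the field to approach, so $\varphi\to\infty$.
This completes the proof.

Let us apply this to the O'KKLT model. At $S=\phi_1=\phi_2=0$ the heavy states are a Dirac
fermion and four real scalars. The fermion and two of the scalars have squared mass
$m^2/(2\sigma)^3$, and the other two scalars have $(m^2\pm2\lambda\mu^2)/(2\sigma)^3$. Here we drop
supergravity corrections, which are suppressed by $\omega/m$ or $\mu^2/m$, and accordingly
count all other states as massless. Then $\beta^2=\frac32$, $n=8$ and $g_1=g_0+7.5$, while
(\ref{thetamax}) gives $\kappa\le6.72/g_0$. For $g_0\ge7$, the limiting value
$\sigma_*=\sigma_0\exp(\sqrt{2/3}\,L_*)$ of the modulus therefore satisfies
\be\label{ratio}
\frac{g_1}{g_0}\le\frac{\sigma_*}{\sigma_0}\le\Big(\frac{g_1}{g_0}\Big)^{g_0/(g_0-6.72)}\,.
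\ee
The vacuum survives for all $T_R$ and all $m$ if and only if $\sigma_*$ does not lie beyond
the barrier.

For one exponent, the assumptions on the well were verified in Section~\ref{OneExp}, with
$\varphi_L$ at $x_0-1$. Combining (\ref{ratio}) with (\ref{xb}), the vacuum always survives if
\be
\frac{7.5}{g_0-6.72}\le\ln\Big(1+\frac{\ln(2x_0/3)}{x_0}\Big)\,.
\ee
The Standard Model value $g_0=106.75$ satisfies this for all $10\le x_0\le40$. At
$x_0=40$ the two sides are $0.075$ and $0.079$. Conversely, sufficiently heavy fields at
sufficiently high temperature decompactify the internal space if
\be
7\le g_0\le\frac{7.5\,x_0}{\ln(4x_0/3)}\,.
\ee
For every $x_0\ge10$ this range includes $7\le g_0\le28$. In particular, it includes the value
$g_0=9.25$ given by the gravitino and the scalars and fermion of the effective model.

We end by stating the limits of these results. They concern homogeneous fields that start
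in the vacuum, and a bath in equilibrium described at one loop, as in \cite{AC1}. Spatial
fluctuations can matter for trajectories that linger near the top of the barrier
\cite{MBKZ}. If the gauge couplings of the bath depend on the volume, there is also a
two-loop force proportional to $T^4$ \cite{BHLR,BCCN}. It satisfies neither (\ref{hyp}) nor
the assumptions of this section, so our bounds apply when those couplings are
independent of $\sigma$, as they are at tree level on D3-branes.

\begin{thebibliography}{99}
\bibitem{GKP} S.~Giddings, S.~Kachru and J.~Polchinski, hep-th/0105097.
\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~Trivedi, hep-th/0301240.
\bibitem{KL} R.~Kallosh and A.~Linde, {\it O'KKLT}, hep-th/0611183.
\bibitem{AC1} L.~Anguelova and V.~Cal\`o, {\it Finite Temperature Behaviour of O'KKLT
Model}, arXiv:0804.0770.
\bibitem{AC2} L.~Anguelova and V.~Cal\`o, {\it O'KKLT at Finite Temperature},
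arXiv:0708.4159.
\bibitem{BHLR} W.~Buchm\"uller, K.~Hamaguchi, O.~Lebedev and M.~Ratz, hep-th/0404168
and hep-th/0411109.
\bibitem{ACC} L.~Anguelova, V.~Cal\`o and M.~Cicoli, {\it LARGE Volume String
Compactifications at Finite Temperature}, arXiv:0904.0051.
\bibitem{Pap} C.~Papineau, {\it Finite temperature behaviour of the ISS-uplifted KKLT
model}, arXiv:0802.1861.
\bibitem{Gal} D.~Gallego, {\it Finite temperature effects in modular cosmology},
arXiv:2005.03939.
\bibitem{BCCN} T.~Barreiro, B.~de Carlos, E.~Copeland and N.~Nunes, {\it Moduli evolution
in the presence of thermal corrections}, arXiv:0712.2394.
\bibitem{AD} K.~Alam and K.~Dutta, {\it Effects of Reheating on Moduli Stabilization},
arXiv:2208.00427.
\bibitem{MBKZ} S.~Mahmoudi, F.~U.~Biber, H.~Kim and H.~Zoe, {\it Finite-Temperature
Stabilization of a KKLT Modulus in Three-Dimensional Lattice Simulations},
arXiv:2611.29000.
\bibitem{NT} K.~Nakayama and F.~Takahashi, {\it Cosmological Moduli Problem from Thermal
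Effects}, arXiv:0811.0444.
\bibitem{BGh} B.~Batell and A.~Ghalsasi, {\it Thermal Misalignment of Scalar Dark Matter},
arXiv:2109.04476.
\bibitem{DN} T.~Damour and K.~Nordtvedt, Phys.\ Rev.\ D {\bf 48} (1993) 3436.
\bibitem{Brax} P.~Brax, C.~van de Bruck, A.-C.~Davis, J.~Khoury and A.~Weltman,
astro-ph/0408415.
\bibitem{EBBH} A.~Erickcek, N.~Barnaby, C.~Burrage and Z.~Huang, {\it Chameleons in the
Early Universe: Kicks, Rebounds, and Particle Production}, arXiv:1310.5149.
\end{thebibliography}

\end{document}
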